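\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Defocusing cubic wave equation]{A short proof of global well-posedness
below the energy norm for the defocusing cubic wave equation on $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Cauchy problem
\[
\partial_{tt}u-\Delta u=-u^3,\qquad (u,\partial_tu)(0)=(u_0,u_1)
\]
is globally well-posed in $H^s(\R^3)\times H^{s-1}(\R^3)$ for
$1>s>\frac7{10}$, with no symmetry assumption. This contains Roy's theorem for
$s>\frac{13}{18}$ and improves its growth bound. We mollify the energy by
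averaging the solution against a probability density. The variation of the
mollified energy is then controlled by one pointwise inequality. The solution
is cut in frequency only once, and no multilinear multiplier estimate or
fractional Leibniz rule is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the defocusing cubic wave equation
\begin{equation}\label{Eqn:Wave}
\Box u:=\partial_{tt}u-\Delta u=-u^3,\qquad (u,\partial_tu)(0)=(u_0,u_1)
\end{equation}
on $\R^3$, with data in $H^s\times H^{s-1}$. We put $D:=\sqrt{-\Delta}$,
$\la\xi\ra:=(1+|\xi|^2)^{1/2}$ and $\|f\|_{H^s}:=\|\la D\ra^sf\|_{L^2}$. By a
strong solution we mean a function $u$ such that $(u,\partial_tu)$ is continuous
in time with values in $H^s\times H^{s-1}$, $u\in L^3_tL^6_x$ on compact time
intervals, and
\begin{equation}\label{Eqn:Duhamel}
u(t)=\cos(tD)u_0+\frac{\sin(tD)}{D}u_1
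-\int_0^t\frac{\sin((t-t')D)}{D}u^3(t')\,dt'.
\end{equation}
By H\"older's inequality such a solution lies, locally in time, in the usual
uniqueness class $L^4_{t,x}$.

Local well-posedness for $s>\frac12$, on a time interval that depends only on
the norm of the data, is due to Lindblad and Sogge \cite{LS}. We recall the
argument below for the range of $s$ that we need. Global well-posedness
therefore follows once the $H^s\times H^{s-1}$ norm is shown to stay bounded on
bounded time intervals. For $s=1$ this comes from the conservation of the energy
\[
E(u(t)):=\frac12\int_{\R^3}|\nabla_{t,x}u|^2\,dx+\frac14\int_{\R^3}u^4\,dx,
\qquad \nabla_{t,x}:=(\partial_t,\nabla).
\]

For $s<1$ the energy may be infinite, but solutions are expected to be global
for all $s>\frac12$. Working with data in
$(\dot H^s\cap L^4)\times\dot H^{s-1}$, Kenig, Ponce and Vega \cite{KPV} treated
$s>\frac34$ by Bourgain's Fourier truncation method \cite{B}. Gallagher and
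Planchon \cite{GP} found another proof, and Bahouri and Chemin \cite{BC} reached
$s=\frac34$. For radial data, Roy \cite{Royrad} obtained $s>\frac7{10}$, and
Dodson \cite{D1,D2} went down to the critical regularity. For general data the
best result known to us is that of Roy \cite{Roy}. He proved global
well-posedness in $H^s\times H^{s-1}$ for $1>s>\frac{13}{18}$ and, for $s$ close
to $\frac{13}{18}$ and large $T$, the bound
\begin{equation}\label{Eqn:RoyBound}
\|(u(T),\partial_tu(T))\|^2_{H^s\times H^{s-1}}\le C\,T^{\frac{28s-18}{18s-13}+}.
\end{equation}
Here $A+$ stands for $A+\eta$ with $\eta>0$ arbitrarily small. We prove the
following.

\begin{thm}\label{Thm:Gwp}
Let $1>s>\frac7{10}$. Then \eqref{Eqn:Wave} is globally well-posed in
$H^s\times H^{s-1}$. Moreover, if $\|(u_0,u_1)\|_{H^s\times H^{s-1}}\le R$,
$\eta>0$ and $T\ge1$, then
\begin{equation}\label{Eqn:Bound}
\sup_{0\le t\le T}\|(u(t),\partial_tu(t))\|^2_{H^s\times H^{s-1}}
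\le C(s,\eta,R)\,T^{2+\frac{4(1-s)}{10s-7}+\eta}.
\end{equation}
\end{thm}

We have $\frac7{10}<\frac{13}{18}$ and
\[
2+\frac{4(1-s)}{10s-7}<2+\frac{8(1-s)}{18s-13}=\frac{28s-18}{18s-13}
\qquad\text{for }1>s>\frac{13}{18}.
\]
So Theorem \ref{Thm:Gwp} contains the main theorem of \cite{Roy}, including
\eqref{Eqn:RoyBound}.

We now fix notation. Throughout, $1>s>\frac7{10}$, and $0<\delta<\frac12$ is a
small parameter. The notation $A\lesssim B$ means $A\le CB$ with $C$ depending
only on $s$ and $\delta$. We write $\|f\|_r$ for the norm of $L^r(\R^3)$ and
$|J|$ for the length of an interval $J$. Our smoothing operator is the Bessel
potential
\[
I:=\la D\ra^{s-1},
\]
so that the mollified energy is
\begin{equation}\label{Eqn:Nrj}
E(Iu(t))=\frac12\|\nabla_{t,x}u(t)\|_{H^{s-1}}^2+\frac14\|Iu(t)\|_4^4 .
\end{equation}
For a strong solution $Iu\in C_tH^1\cap C^1_tL^2$, so \eqref{Eqn:Nrj} is finite
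and continuous in $t$. With $\alpha:=\frac{1-s}2$ we have
\[
\la\xi\ra^{s-1}=\frac1{\Gamma(\alpha)}\int_0^\infty
e^{-\rho|\xi|^2}e^{-\rho}\rho^{\alpha-1}\,d\rho .
\]
Hence the kernel $G$ of $I$ is an average of heat kernels. The $k$-th moment of
the heat kernel at time $\rho$ is a constant times $\rho^{k/2}$, and therefore
\begin{equation}\label{Eqn:Kernel}
If=G*f,\qquad G\ge0,\qquad \int G(y)\,dy=1,\qquad
\int(1+|y|)^3G(y)\,dy<\infty .
\end{equation}

Let $P$ be the Fourier projection onto $\{|\xi|\le1\}$ and let $Q:=1-P$. We only
use the boundedness of these projections on $L^2$-based spaces, so the sharp
cutoff is harmless. The low and high frequency parts of a solution $u$ are
\[
\ell:=Pu,\qquad h:=Qu .
\]

Apart from the Sobolev, Bernstein and linear energy inequalities, the only
result we quote is the following one \cite{GV,LS,KT}.

\begin{prop}[Strichartz estimates]\label{Prop:Str}
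Let $2<q\le\infty$, $2\le r<\infty$ and $0\le m\le1$ satisfy
$\frac1q+\frac1r\le\frac12$ and $\frac1q+\frac3r=\frac32-m$. Then for every
interval $J=[a,b]$,
\[
\|z\|_{L^q_t(J)L^r_x}\le C(q,r)\left(\|\nabla_{t,x}z(a)\|_{\dot H^{m-1}}
+\|\Box z\|_{L^1_t(J)\dot H^{m-1}}\right).
\]
\end{prop}

We use it in two forms. First take $m=1$, $\frac1q=\frac12-\frac\delta4$ and
$r=\frac{12}\delta$. H\"older's inequality in time and Bernstein's inequality in
space give
\begin{equation}\label{Eqn:Low}
\|z\|_{L^2_t(J)L^\infty_x}\lesssim|J|^{\delta/4}
\left(\|\nabla_{t,x}z(a)\|_2+\|\Box z\|_{L^1_t(J)L^2_x}\right)
\qquad\text{if }z=Pz .
\end{equation}
Next take $m\in\{\frac23,s\}$, $q=\frac1{1-m}$ and $r=6$. Since
$|\xi|^{m-1}\lesssim\la\xi\ra^{s-1}\le1$ for $|\xi|\ge1$, we get
\begin{equation}\label{Eqn:High}
\|Qz\|_{L^q_t(J)L^6_x}\lesssim
\|\nabla_{t,x}z(a)\|_{H^{s-1}}+\|Q\Box z\|_{L^1_t(J)L^2_x},
\qquad q\in\Big\{3,\frac1{1-s}\Big\}.
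\end{equation}

The local theory follows at once. Let $|J|\le1$. The energy inequality,
\eqref{Eqn:High} with $q=\frac1{1-s}$, the bound
$\|Pz\|_6\lesssim\|z\|_{H^s}$ and H\"older's inequality in time yield
\begin{multline*}
\|(z,\partial_tz)\|_{L^\infty_t(J)(H^s\times H^{s-1})}
+|J|^{\frac23-s}\|z\|_{L^3_t(J)L^6_x}\\
\lesssim\|(z,\partial_tz)(a)\|_{H^s\times H^{s-1}}+\|\Box z\|_{L^1_t(J)L^2_x}.
\end{multline*}
The map $u\mapsto u^3$ from $L^3_tL^6_x$ to $L^1_tL^2_x$ is Lipschitz on bounded
sets. So the right-hand side of \eqref{Eqn:Duhamel} is a contraction of the unit
ball of $L^3_t(J)L^6_x$ once $|J|$ is small in terms of the norm of the data.
The same inequality gives uniqueness of strong solutions and locally Lipschitz
dependence on the data.

We end with the ideas of the proof, their sources, and the plan of the paper.
The framework is the $I$-method of Colliander, Keel, Staffilani, Takaoka and Tao
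\cite{CKSTT}, which was adapted to \eqref{Eqn:Wave} in \cite{Royrad,Roy}. In
Section \ref{Sec:Gwp} we rescale so that $E(Iu(0))\le\eps^2$, and we deduce the
theorem from two propositions. The first, proved in Section \ref{Sec:Long}, says
that $h$ obeys the $L^3_tL^6_x$ bound of a free wave on intervals of length
almost $\eps^{-4}$. That high frequencies behave linearly for a long time is the
central idea of \cite{Roy}, and Dodson \cite{D1} expressed it as a long-time
Strichartz estimate for radial solutions. Here it follows from one continuity
argument, without separating linear and nonlinear parts and without induction on
frequency.

The second proposition, proved in Section \ref{Sec:Alm}, is the almost
conservation law. Because $I$ is an average, the terms of order zero and one in
the oscillation of $u$ cancel in $I(u^3)-(Iu)^3$. This is a cubic version of the
commutator identity of Constantin, E and Titi \cite{CET} for the Euler
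equations. It replaces the dyadic case analysis and the Coifman--Meyer theorem
used in \cite{Roy}. For Schr\"odinger equations, an $I$-operator built by
averaging the heat semigroup is used in \cite{MMSZ}, where it is credited to
earlier work.

\begin{rem}
If the mollified energy stays of size $\eps^2$ for a time $\eps^{-\beta}$, then
scaling gives global existence for $s>\frac12+\frac1\beta$. The exponents
$\frac34$ and $\frac{13}{18}$ correspond to $\beta=4$ and $\beta=\frac92$. We
obtain every $\beta<5$.
\end{rem}

\section{Proof of global well-posedness in $H^s\times H^{s-1}$,
$1>s>\frac7{10}$}\label{Sec:Gwp}

In the next two propositions $\eps>0$ is sufficiently small in terms of $s$ and
$\delta$, and $u$ is a strong solution on $J=[a,b]$ such that
\begin{equation}\label{Eqn:Hyp}
\sup_{t\in J}E(Iu(t))\le2\eps^2,\qquad |J|\le\eps^{-4+\delta}.
\end{equation}

\begin{prop}[Long time bounds]\label{Prop:Long}
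If \eqref{Eqn:Hyp} holds, then
\[
\|\ell\|_{L^2_t(J)L^\infty_x}\lesssim1,\qquad
\|h\|_{L^3_t(J)L^6_x}\lesssim\eps,\qquad
\|\nabla\ell\|_{L^2_t(J)L^\infty_x}\lesssim\eps^{1-\delta}.
\]
\end{prop}

\begin{prop}[Almost conservation law]\label{Prop:Alm}
If \eqref{Eqn:Hyp} holds, then
\[
|E(Iu(b))-E(Iu(a))|\lesssim\eps^{3-\delta}.
\]
\end{prop}

Let us deduce Theorem \ref{Thm:Gwp} from Proposition \ref{Prop:Alm}. By time
reversal we may restrict to $t\ge0$. Let $u$ be the maximal solution, defined on
$[0,T^*)$, with data of norm at most $R$, and let $T\ge1$. Since $s>\frac7{10}$,
we can take $\delta$ so small that
\[
\theta:=(5-3\delta)\Big(s-\frac12\Big)-1>0 .
\]

\begin{enumerate}
\item \textbf{Scaling}. For $\lambda\ge1$, the function
$u_\lambda(t,x):=\lambda^{-1}u(t/\lambda,x/\lambda)$ solves the same equation on
$[0,\lambda T^*)$, and
\[
\|\nabla_{t,x}u_\lambda(\lambda t)\|_{H^{s-1}}^2
=\lambda^{-1}\|\la D/\lambda\ra^{s-1}\nabla_{t,x}u(t)\|_2^2 .
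\]
From $\lambda^{-1}\la\xi\ra\le\la\xi/\lambda\ra\le\la\xi\ra$ we get
\begin{equation}\label{Eqn:Scale}
\lambda^{-1}\|\nabla_{t,x}u(t)\|_{H^{s-1}}^2
\le\|\nabla_{t,x}u_\lambda(\lambda t)\|_{H^{s-1}}^2
\le\lambda^{1-2s}\|\nabla_{t,x}u(t)\|_{H^{s-1}}^2 .
\end{equation}
Also $\|Iu_\lambda(0)\|_3\le\|u_\lambda(0)\|_3=\|u_0\|_3\lesssim R$. So, as in
\cite{D1}, the H\"older and Sobolev inequalities give
\[
\|Iu_\lambda(0)\|_4^4\le\|Iu_\lambda(0)\|_3^2\,\|Iu_\lambda(0)\|_6^2
\lesssim R^2\|\nabla u_\lambda(0)\|_{H^{s-1}}^2 .
\]
Hence there is $C_0=C_0(s,R)\ge1$ such that
\[
E(Iu_\lambda(0))\le\eps^2,\qquad \eps:=C_0\lambda^{\frac12-s}.
\]
We choose $\lambda:=C_1T^{1/\theta}$ with $C_1=C_1(s,\delta,R)$ large. This makes
$\eps$ as small as we wish, and it ensures that
\begin{equation}\label{Eqn:Time}
\lambda T=C_1^{-\theta}\lambda^{1+\theta}
\le C_0^{-5+3\delta}\lambda^{1+\theta}=\eps^{-5+3\delta}.
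\end{equation}

\item \textbf{Control of the mollified energy}. We claim that
$E(Iu_\lambda(t))<2\eps^2$ on $[0,\lambda T]\cap[0,\lambda T^*)$. Otherwise there
is a first time $t_1$ in this set at which $E(Iu_\lambda(t_1))=2\eps^2$. By
\eqref{Eqn:Time}, we can cut $[0,t_1]$ into at most $2\eps^{-1+2\delta}$
intervals of length at most $\eps^{-4+\delta}$. Proposition \ref{Prop:Alm}
applies to $u_\lambda$ on each of them, so
\[
\eps^2\le E(Iu_\lambda(t_1))-E(Iu_\lambda(0))
\lesssim\eps^{-1+2\delta}\eps^{3-\delta}=\eps^{2+\delta}.
\]
This is impossible for small $\eps$.

\item \textbf{Conclusion}. Let $t\in[0,T]\cap[0,T^*)$. The claim,
\eqref{Eqn:Nrj} and \eqref{Eqn:Scale} give
\[
\|\nabla_{t,x}u(t)\|_{H^{s-1}}^2\le4\lambda\eps^2=4C_0^2\lambda^{2-2s}.
\]
We have $\|u\|_{H^s}^2=\|u\|_{H^{s-1}}^2+\|\nabla u\|_{H^{s-1}}^2$ and
$u(t)=u_0+\int_0^t\partial_tu\,dt'$. Therefore
\[
\|(u(t),\partial_tu(t))\|_{H^s\times H^{s-1}}^2
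\le C(s,\delta,R)\,T^{2+\frac{2(1-s)}\theta}.
\]
By the local theory $T^*>T$, and as $T$ is arbitrary, $T^*=\infty$. The bound is
uniform on bounded sets of data, so the local Lipschitz dependence iterates up
to time $T$. Finally $\theta\to\frac{10s-7}2$ as $\delta\to0$, which gives
\eqref{Eqn:Bound}. \qed
\end{enumerate}

\section{Proof of ``Long time bounds''}\label{Sec:Long}

In this section and the next, space-time norms are taken over $J$ unless another
interval is shown. By \eqref{Eqn:Nrj} and \eqref{Eqn:Hyp} we have
$\|\nabla_{t,x}u(t)\|_{H^{s-1}}\le2\eps$ on $J$. Plancherel's theorem and
Sobolev's inequality then give
\begin{equation}\label{Eqn:Basic}
\|\nabla_{t,x}\ell(t)\|_2+\|\ell(t)\|_6+\|h(t)\|_2\lesssim\eps,\qquad t\in J .
\end{equation}
We prove the proposition under the additional assumption
\begin{equation}\label{Eqn:Boot}
\|h\|_{L^3_tL^6_x}^3\le\eps,
\end{equation}
which we remove in the last step.

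\begin{itemize}
\item \textbf{First step: the bound for $\ell$}. Let $K\subset J$ be an interval
with $|K|\le\eps^{-2}$. By \eqref{Eqn:Basic} and \eqref{Eqn:Boot},
\[
\|u^3\|_{L^1_t(K)L^2_x}\lesssim
|K|\,\|\ell\|_{L^\infty_tL^6_x}^3+\|h\|_{L^3_tL^6_x}^3\lesssim\eps .
\]
Since $\Box\ell=-P(u^3)$, estimate \eqref{Eqn:Low} gives
$\|\ell\|_{L^2_t(K)L^\infty_x}^2\lesssim\eps^{2-\delta}$. The interval $J$ is a
union of at most $2\eps^{-2+\delta}$ such intervals. Summing over them, we find
\begin{equation}\label{Eqn:LowBd}
\|\ell\|_{L^2_tL^\infty_x}^2\lesssim1 .
\end{equation}

\item \textbf{Second step: the bounds for $h$ and $\nabla\ell$}. The symbols of
$\nabla P$ and $Q$ are bounded by $\min(|\xi|,1)$. We use the bound $|\xi|$ on
$\ell^3$ and the bound $1$ on $u^3-\ell^3$. As
$|u^3-\ell^3|\lesssim\ell^2|h|+|h|^3$, we get at almost every time
\begin{align*}
\|\nabla P(u^3)\|_2+\|Q(u^3)\|_2
&\lesssim\|\nabla(\ell^3)\|_2+\|u^3-\ell^3\|_2\\
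&\lesssim\|\ell\|_\infty^2\big(\|\nabla\ell\|_2+\|h\|_2\big)+\|h\|_6^3 .
\end{align*}
We integrate over $J$ and use \eqref{Eqn:Basic}, \eqref{Eqn:Boot} and
\eqref{Eqn:LowBd} to obtain
\[
\|\nabla P(u^3)\|_{L^1_tL^2_x}+\|Q(u^3)\|_{L^1_tL^2_x}\lesssim\eps .
\]
Now apply \eqref{Eqn:High} with $q=3$ to $u$, and \eqref{Eqn:Low} to
$\nabla\ell$. Since $\Box\nabla\ell=-\nabla P(u^3)$ and
$\|\nabla_{t,x}\nabla\ell(a)\|_2\le\|\nabla_{t,x}\ell(a)\|_2\lesssim\eps$, the
result is
\begin{equation}\label{Eqn:HighBd}
\|h\|_{L^3_tL^6_x}\lesssim\eps,\qquad
\|\nabla\ell\|_{L^2_tL^\infty_x}\lesssim|J|^{\delta/4}\eps\le\eps^{1-\delta}.
\end{equation}

\item \textbf{Third step: removal of \eqref{Eqn:Boot}}. The function
$f(t):=\|h\|_{L^3_t([a,t])L^6_x}^3$ is finite and continuous on $J$, because
$u\in L^3_tL^6_x$ and $\ell\in L^\infty_tL^6_x$. It vanishes at $a$. Hypothesis
\eqref{Eqn:Hyp} passes to $[a,t]$, so by \eqref{Eqn:HighBd} the inequality
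$f(t)\le\eps$ implies $f(t)\lesssim\eps^3$. For small $\eps$, therefore, $f$
never takes the value $\eps$, and \eqref{Eqn:Boot} holds. \qed
\end{itemize}

\section{Proof of ``Almost conservation law''}\label{Sec:Alm}

We have $Iu\in C_tH^1\cap C^1_tL^2$ and $\Box Iu=-I(u^3)\in L^1_tL^2_x$. The
linear energy identity, together with
$\frac{d}{dt}\frac14\int(Iu)^4\,dx=\int(Iu)^3\partial_tIu\,dx$, gives
\[
E(Iu(b))-E(Iu(a))=\int_a^b\int_{\R^3}\partial_tIu\,
\big((Iu)^3-I(u^3)\big)\,dx\,dt .
\]
Since $\|\partial_tIu(t)\|_2\le2\eps$ on $J$, it is enough to show that
\begin{equation}\label{Eqn:Goal}
\|I(u^3)-(Iu)^3\|_{L^1_tL^2_x}\lesssim\eps^{2-\delta}.
\end{equation}

\begin{itemize}
\item \textbf{First step: a pointwise inequality}. For $y\in\R^3$ let
\[
w_y(t,x):=u(t,x-y)-\ell(t,x),
\]
and denote by a bar the average in $y$ with respect to the probability measure
$G(y)\,dy$. By \eqref{Eqn:Kernel}, at almost every point $(t,x)$ we have
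$Iu=\ell+\overline{w}$ and $I(u^3)=\overline{(\ell+w)^3}$. When we expand the two
cubes, the terms $\ell^3$ and $3\ell^2\overline w$ cancel, and we are left with
\[
I(u^3)-(Iu)^3=3\ell\left(\overline{w^2}-(\overline{w})^2\right)
+\overline{w^3}-(\overline{w})^3 .
\]
By Jensen's inequality,
\[
|I(u^3)-(Iu)^3|\le3|\ell|\,\overline{w^2}+2\,\overline{|w|^3}.
\]
The Minkowski and H\"older inequalities then give
\begin{multline}\label{Eqn:Comm}
\|I(u^3)-(Iu)^3\|_{L^1_tL^2_x}\\
\le\int\left(3\|\ell\|_{L^2_tL^\infty_x}\|w_y\|_{L^4_{t,x}}^2
+2\|w_y\|_{L^3_tL^6_x}^3\right)G(y)\,dy .
\end{multline}

\item \textbf{Second step: the size of $w_y$}. We have
$w_y(t,x)=h(t,x-y)+\ell(t,x-y)-\ell(t,x)$, so
\[
\|w_y(t)\|_r\le\|h(t)\|_r+|y|\,\|\nabla\ell(t)\|_r,\qquad r=2,6 .
\]
By H\"older's inequality, \eqref{Eqn:Basic} and Proposition \ref{Prop:Long},
\[
\|\nabla\ell\|_{L^3_tL^6_x}^3\le
\|\nabla\ell\|_{L^\infty_tL^2_x}\|\nabla\ell\|_{L^2_tL^\infty_x}^2
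\lesssim\eps^{3-2\delta}.
\]
Combining this with the bounds for $h$ in \eqref{Eqn:Basic} and Proposition
\ref{Prop:Long}, we get
\[
\|w_y\|_{L^\infty_tL^2_x}\lesssim(1+|y|)\,\eps,\qquad
\|w_y\|_{L^3_tL^6_x}^3\lesssim(1+|y|)^3\eps^{3-2\delta}.
\]
By the Cauchy--Schwarz inequality in $x$,
\[
\|w_y\|_{L^4_{t,x}}^4\le\|w_y\|_{L^\infty_tL^2_x}\|w_y\|_{L^3_tL^6_x}^3
\lesssim(1+|y|)^4\eps^{4-2\delta}.
\]
\end{itemize}

We insert these estimates and $\|\ell\|_{L^2_tL^\infty_x}\lesssim1$ into
\eqref{Eqn:Comm}. The integral in $y$ converges by \eqref{Eqn:Kernel}, and
\[
\|I(u^3)-(Iu)^3\|_{L^1_tL^2_x}\lesssim\eps^{2-\delta}+\eps^{3-2\delta}
\lesssim\eps^{2-\delta}.
\]
This is \eqref{Eqn:Goal}. \qed

\end{document}
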